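\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\M}{\boldsymbol M}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Stein factors of all orders\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the derivatives of all orders of the solution to the Stein equation on a complete Riemannian manifold of dimension $m$, when the associated diffusion contracts in Wasserstein distance. For Lipschitz test functions, the Hessian of the solution is bounded and log-Lipschitz as soon as the Bakry--\'Emery and Riemann tensors are bounded. No derivative of either tensor is needed, and each further derivative of the data gives one more derivative of the solution. The dimension enters the bounds only as a factor $\sqrt m$ multiplying the curvature. Examples show that this factor and the order of the bounds are optimal. The Hessian estimate is obtained by coupling exponentially many diffusions and using the rigidity of the configuration that they form.
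\end{abstract}
\maketitle

\section{Introduction}
The method of \citet{Stein} compares a probability measure $\nu$ with a target $\mu$ by solving an equation. One chooses an operator $L$ adapted to $\mu$ and, for each test function $h$, finds $f_h$ with
\[Lf_h=h-\int h\dd\mu.\]
The difference between the two means of $h$ is then $\int Lf_h\dd\nu$, which is usually estimated by Taylor expansion. The outcome therefore depends on bounds for the derivatives of $f_h$, the \emph{Stein factors}. This paper concerns these bounds when $\mu\propto e^{-\phi}\dd\mathrm{vol}$ is a measure on an $m$-dimensional Riemannian manifold $(\M,g)$.

Following \citet{Barbour}, we take for $L$ the generator $\frac12\{\Delta-\langle\nabla\phi,\nabla\rangle\}$ of a diffusion that preserves $\mu$. On $\mathbb R^m$, Stein factors for this operator were obtained by \citet{MG}, \citet{FSX} and \citet{GDVM}. On a manifold they involve the curvature tensor $R$ and the Bakry--\'Emery tensor $A=\Ric+\Hess^\phi$. Assuming $A\geqslant2\kappa g$ with $\kappa>0$, \citet{LLBF} gave factors up to the Lipschitz constant of $D^2f_h$. The last of these uses three derivatives of $h$, two of $A$ and one of $R$, and requires $\kappa>1/2$ unless $\M$ is flat. \citet{JT} allows any $\kappa>0$ and needs one derivative fewer of $h$. For Lipschitz $h$ he bounds $D^2f_h$ when $R$ and $DA$ are bounded, and he controls the next Taylor remainder, up to a logarithm, when $DR$ and $D^2A$ are bounded too. He also treats uniform measures on compact manifolds. The explicit Hessian estimates of \citet{CTW} again assume that $DA$ is bounded.

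Three questions remain: (a) whether the derivatives of curvature are needed; (b) what holds beyond the third order; and (c) how large the factors really are, in particular in high dimension. We answer all three. If $A\geqslant2\kappa g$ and $h$ is $1$-Lipschitz, we prove that
\begin{equation}\label{intro}
\|D^2f_h\|\leqslant\frac{C}{\kappa}\big(\|A\|+\sqrt m\,\|R\|\big)^{1/2}
\end{equation}
with a universal constant $C$, and that $D^2f_h$ is log-Lipschitz. This is the first case of Theorem \ref{main}, which covers derivatives of every order and replaces the positivity of $A$ by a contraction property valid, for instance, for every $\phi$ on every compact manifold. Theorem \ref{sharp} shows that the bounds are attained up to constants. In particular both terms in \eqref{intro} are needed, and $\sqrt m$ cannot be replaced by anything of smaller order.

The main difficulty is (a). Differentiating the equation or the diffusion twice produces $DA$, and outside the K\"ahler case this term persists in recent pointwise Hessian estimates for the heat equation \citep{ZZ}. For $\phi=0$ it can be avoided by local elliptic theory, and \citet{HW} have removed it from the $L^p$ estimates, but the constants then depend on $m$. Here $\nabla\phi$ may moreover be unbounded. We instead couple up to $9^m$ diffusions to a central one by parallel transport, and follow only their mutual distances, whose evolution involves no derivative of curvature. A configuration this dense is nearly rigid, so geodesics are carried close to geodesics. A change of measure then yields inequalities between finite differences of $f_h$.

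The two-point coupling is of the type developed by \citet{Kendall} and used by \citet{LLBF}, and its combination with Girsanov's theorem is due to \citet{ATW}. \citet{NP} used a coupling of three particles for a Hessian estimate on surfaces. The principle that near-isometries are nearly affine is classical; see \citet{John}.

Section \ref{prelim} fixes notation and assumptions, and Section \ref{coupling} analyses the coupled diffusions. Section \ref{factors} contains the Stein factors and the examples showing their optimality. Section \ref{application} applies them to the Wasserstein distance. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}
\subsection{Notation and definitions}
The manifold $(\M,g)$ is complete, connected and without boundary, with distance $\rho$, covariant derivative $D$ and curvature $R(u,v)=D_uD_v-D_vD_u-D_{[u,v]}$. The function $\phi$ is smooth and $\mu_\phi\propto e^{-\phi}\dd\mathrm{vol}$ is a probability measure. We regard $A$ both as a bilinear form and as an endomorphism. Parallel transport along a curve $\gamma$ is $\Pi_\gamma$, and for $u\in T_x\M$ we write $\Pi_u$ for transport along $s\mapsto\exp_x(su)$, $0\leqslant s\leqslant1$.

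For a tensor field $T$, the norm $\|T\|$ is the supremum over $\M$ of its operator norm $\|T\|_{op}$, that is, of $|T(v_1,\ldots,v_N)|$ over unit vectors. The Lipschitz constant of $D^jh$, defined by parallel transport along minimal geodesics, is $C_j(h)$. Thus $C_j(h)=\|D^{j+1}h\|$ for smooth $h$. We shall use the increasing function
\[\varpi(r):=r\big(1+\max\{0,\log(1/r)\}\big).\]
The letter $C$ denotes universal constants, and $O(a)$ a quantity of operator norm at most $Ca$. Constants $c_k$ depend only on $k$. None of them depends on $m$.

Let $X_t$ be the diffusion generated by $L=\frac12\{\Delta-\langle\nabla\phi,\nabla\rangle\}$, and $P_t$ its semigroup. If $A\geqslant2\kappa g$ for some $\kappa\in\mathbb R$, then $X_t$ does not explode, its distance from its starting point has moments that are locally bounded in $t$, and
\begin{equation}\label{grad}
C_0(P_th)\leqslant e^{-\kappa t}C_0(h);
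\end{equation}
see \citet[Chapter 2]{Wbook}.

\subsection{Key assumptions}
The Bakry--\'Emery criterion is
\[(\mathrm{A1}):\qquad A\geqslant2\kappa g\quad\text{for some }\kappa>0.\]
As in the Euclidean work of \citet{GDVM}, we need only its consequence for the semigroup: $\mu_\phi$ has a finite first moment and, for some $\beta\geqslant1$ and $\kappa>0$,
\[(\mathrm{A2}):\qquad C_0(P_th)\leqslant\beta e^{-\kappa t}C_0(h)\quad\text{for all Lipschitz $h$ and all $t\geqslant0$}.\]
The geometry is measured by one constant $\Lambda>0$. For an integer $k\geqslant0$, our assumption is
\[(\mathrm B_k):\qquad
\begin{cases}
A\geqslant-\Lambda g,\\
\sqrt m\,\|D^jR\|\leqslant\Lambda^{1+j/2}&\text{for }0\leqslant j\leqslant k,\\
\|D^jA\|\leqslant\Lambda^{1+j/2}&\text{for }1\leqslant j\leqslant k,\\
\text{either }A\leqslant\Lambda g\text{ or }\|DA\|\leqslant\Lambda^{3/2}&\text{if }k=0.
\end{cases}\]
It remains true when $\Lambda$ is increased. Replacing $g$ by $g/t$ multiplies $L$ and $\Lambda$ by $t$, and $C_j(\cdot)$ by $t^{(j+1)/2}$. We refer to this as rescaling.

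\begin{remark}\label{sharpR}
\citet{LLBF} and \citet{JT} state their hypotheses in terms of a tensor $R^\sharp_\phi=\mathrm d^\star R+DA+R(\nabla\phi)$. By \eqref{bianchi} below, it is given by
\begin{equation}\label{Rsharp}
\langle R^\sharp_\phi(u,v),w\rangle=(D_uA)(v,w)+(D_vA)(w,u)-(D_wA)(u,v),
\end{equation}
which we take as its definition. Symmetrising in $v,w$ gives $\|D^{j+1}A\|\leqslant\|D^jR^\sharp_\phi\|\leqslant3\|D^{j+1}A\|$. Our $\sqrt m\,\|R\|$ is $\sqrt{\chi_2}$ in the notation of \citet{LLBF}.
\end{remark}

\begin{example}\label{ex}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item (A1) implies (A2) with $\beta=1$.
\item Suppose that $A\geqslant2\kappa'g$, $\kappa'>0$, only outside a compact set. Then the average of $A(\dot\gamma,\dot\gamma)$ over a unit speed minimal geodesic is bounded below, and is at least $\kappa'$ if the geodesic is long enough. By the index lemma, Theorem 2.1 of \citet{Wang} applies. It states that the laws of $X_t$ started at $x$ and $y$ are within Wasserstein distance $\beta e^{-\kappa t}\rho(x,y)$, for some $\beta,\kappa>0$, and that $\mu_\phi$ satisfies a log-Sobolev inequality. Hence (A2) holds.
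\item In particular, on a compact manifold (A2) and every $(\mathrm B_k)$ hold with suitable constants. This includes von Mises--Fisher distributions on spheres (the circle among them) and on rotation groups, and complex Bingham distributions, with arbitrary concentration parameters.
\end{enumerate}
\end{example}

\section{Configurations of coupled diffusions}\label{coupling}
In this section $\|A\|$ and $\sqrt m\,\|R\|$ are bounded and nothing is assumed about their derivatives. The universal constant $\eps_0\in(0,1/2]$ is taken as small as the arguments require.

\subsection{Two diffusions coupled to a third}
Suppose that $\|A\|\leqslant\eps$ and $K:=\|R\|\leqslant\eps/\sqrt m$, where $\eps\leqslant\eps_0$. We record the position of a diffusion by a tangent vector at $X_t$, and join two such positions by a geodesic that need not be minimal. The cut locus then plays no role. The following comparison facts are proved in Appendix A.

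\begin{lemma}\label{triangle}
The map $\exp_x$ is a $2$-Lipschitz local diffeomorphism on the ball of radius $100$ in $T_x\M$. For $|u|,|v|<10$ there is a geodesic $\eta:[0,1]\to\M$ from $\exp_xu$ to $\exp_xv$, depending smoothly on $(x,u,v)$, such that
\[\dot\eta(0)=\Pi_u(v-u)+O(K),\qquad \Pi_\eta\Pi_u=\Pi_v+O(K).\]
Both errors vanish if $u=0$. In a parallel frame along $\eta$, a Jacobi field with unit boundary values is within $O(K)$, in $\mathcal C^1[0,1]$, of the affine function with the same boundary values.
\end{lemma}

Let $U_t:\mathbb R^m\to T_{X_t}\M$ be a horizontal orthonormal frame along $X_t$, so that in It\^o form $\mathrm dX_t=U_t\dd B_t-\frac12\nabla\phi(X_t)\dd t$. Let $\alpha_t$ be a continuous adapted process in $\mathbb R^m$ with $|\alpha_t|\leqslant2$. A \emph{particle with control} $\alpha$ is a process $y_t$ in $\mathbb R^m$, with deterministic $|y_0|\leqslant2$, such that $Y_t=\exp_{X_t}(U_ty_t)$ solves the It\^o equation
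\begin{equation}\label{particle}
\mathrm dY_t=\Pi_{U_ty_t}U_t(\mathrm dB_t+\alpha_t\dd t)-\tfrac12\nabla\phi(Y_t)\dd t.
\end{equation}
The map $(U,y)\mapsto(U,\exp(Uy))$ is a local diffeomorphism for $|y|<10$. So \eqref{particle} is an equation with smooth coefficients for $y_t$, uniquely solvable until $|y_t|$ reaches $10$. The diffusion $X$ itself is the particle $y\equiv0$ with zero control.

\begin{lemma}\label{gram}
Every particle satisfies $|y_t|<7$ for $0\leqslant t\leqslant1$. For particles $y,y'$ with controls $\alpha,\alpha'$, and $t\leqslant1$,
\begin{equation}\label{inner}
\langle y_t,y'_t\rangle-\langle y_0,y'_0\rangle-\int_0^t\big\{\langle\alpha_s,y'_s\rangle+\langle y_s,\alpha'_s\rangle\big\}\dd s=N_t+O(\eps),
\end{equation}
where $N$ is a continuous martingale with $N_0=0$ and $\langle N\rangle_1\leqslant C\eps^2/m$.
\end{lemma}

\begin{proof}
We first work up to the exit from the ball of radius $10$. Let $\eta$ be the geodesic of Lemma \ref{triangle} from $Y_t$ to $Y'_t$, and put
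\[q_t=\tfrac12|\dot\eta|^2=\tfrac12|y_t-y'_t|^2+O(K).\]
Since $\eta$ has no conjugate points, it is locally determined by its end points, and $q_t$ is locally a smooth function of $(Y_t,Y'_t)$. Let $E_i=\Pi_{U_ty_t}U_te_i$ and $E'_i=\Pi_{U_ty'_t}U_te_i$, and let $J_i$ be the Jacobi field along $\eta$ with these boundary values. It\^o's formula and the variation formulae for energy give
\begin{align*}
\mathrm dq_t={}&\sum_i\langle\dot\eta(1),E'_i-\Pi_\eta E_i\rangle\dd B^i_t
+\sum_i\big\{\alpha'^{\,i}_t\langle\dot\eta(1),E'_i\rangle-\alpha^i_t\langle\dot\eta(0),E_i\rangle\big\}\dd t\\
&+\frac12\int_0^1\Big\{\sum_i\big(|\dot J_i|^2-\langle R(J_i,\dot\eta)\dot\eta,J_i\rangle\big)-\Hess^\phi(\dot\eta,\dot\eta)\Big\}\dd s\dd t.
\end{align*}
By Lemma \ref{triangle}, the map $e_i\mapsto E'_i-\Pi_\eta E_i$ has operator norm $O(K)$. Hence the first term has quadratic variation at most $CK^2\dd t$, and the second is $\{\langle y'_t-y_t,\alpha'_t-\alpha_t\rangle+O(K)\}\dd t$. Moreover $\dot J_i=O(K)$, and $J_i$ is within $O(K)$ of the parallel translate of $E_i$. The integrand in the last term is therefore
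\[-A(\dot\eta,\dot\eta)+O(mK^2)=O(\eps).\]
It follows that
\begin{equation}\label{dist}
|y_t-y'_t|^2=|y_0-y'_0|^2+2\int_0^t\langle y_s-y'_s,\alpha_s-\alpha'_s\rangle\dd s+\tilde N_t+O(\eps),
\end{equation}
where $\tilde N$ is a martingale with $\langle\tilde N\rangle_t\leqslant C\eps^2/m$. If one of the particles is $X$, then $\tilde N=0$. Thus $|y_t|^2\leqslant4+40+C\eps<49$, and no particle exits by time $1$. Polarising \eqref{dist} gives \eqref{inner}.
\end{proof}

\subsection{The semigroup along a geodesic}
The variance $\eps^2/m$ in Lemma \ref{gram} is small enough to control exponentially many pairs at once. We use this to show that, along a geodesic, $P_tf$ is close to an average of restrictions of $f$ to other geodesics.

\begin{theorem}\label{rigid}
Assume that $\|A\|\leqslant\Lambda$ and $\sqrt m\,\|R\|\leqslant\Lambda$. Let $0<t\leqslant\eps_0/\Lambda$ and let $\gamma$ be a unit speed geodesic. There are a random unit speed geodesic $\Gamma$ and random variables $\mathcal E_s$, $|s|\leqslant\sqrt t$, with $\E|\mathcal E_s-1|\leqslant C|s|/\sqrt t$, such that
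\[\big|P_tf(\gamma(a+s))-\E[\mathcal E_sf(\Gamma(a))]\big|\leqslant C\Lambda t^{3/2}C_0(f)\]
for all Lipschitz $f$ and all $|a|,|s|\leqslant\sqrt t$.
\end{theorem}

\begin{proof}
By rescaling, take $t=1$ and $\Lambda=\eps\leqslant\eps_0$. Start $X$ at $\gamma(0)$ and put $e=U_0^{-1}\dot\gamma(0)$. Let $\mathcal N$ be a maximal $\frac14$-separated subset of the unit sphere $S^{m-1}$ containing $e$. It has at most $9^m$ points. For $w\in\mathcal N$ let $y^w$ be the particle started at $w$ with zero control. By \eqref{dist}, $|y^e_\tau|^2=1+O(\eps)$ for $\tau\leqslant1$. Define
\[\Gamma(a)=\exp_{X_1}\Big(\frac{aU_1y^e_1}{|y^e_1|}\Big),\qquad
\mathcal E_s=\exp\Big(s\int_0^1\langle y^e_\tau,\mathrm dB_\tau\rangle-\frac{s^2}2\int_0^1|y^e_\tau|^2\dd\tau\Big).\]
Then $\E\mathcal E_s=1$ and $\E\mathcal E_s^2\leqslant e^{4s^2}$, so $\E|\mathcal E_s-1|\leqslant C|s|$.

Fix $a,s\in[-1,1]$. Let $y$ be the particle started at $(a+s)e$ with control $-sy^e$, and $Y$ its image in $\M$. Under the measure with density $\mathcal E_s$, the process $B-s\int y^e\dd\tau$ is a Brownian motion, so $Y$ is an $L$-diffusion. Hence
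\begin{equation}\label{girsanov}
P_1f(\gamma(a+s))=\E[\mathcal E_sf(Y_1)].
\end{equation}
It remains to compare $Y_1$ with $\Gamma(a)$.

Let $\delta$ be the largest absolute value of the left side of \eqref{inner}, over all times in $[0,1]$ and all pairs, equal or not, from $\{y\}\cup\{y^w:w\in\mathcal N\}$. There are at most $100^m$ pairs. The exponential martingale inequality gives
\[\mathrm P\big(\delta>(C+x)\eps\big)\leqslant2\cdot100^m\,e^{-mx^2/C}\leqslant2e^{-x^2/(2C)}\qquad\text{if }x\geqslant(2C\log100)^{1/2}.\]
Therefore $\E\delta^2\leqslant C\eps^2$.

We claim that, on the event $\delta\leqslant1/2$,
\begin{equation}\label{norming}
|\xi|\leqslant2\max_{w\in\mathcal N}\langle\xi,y^w_1\rangle\qquad\text{for all }\xi\in\mathbb R^m.
\end{equation}
Take a continuous partition of unity $(p_w)$ on $S^{m-1}$ subordinate to the open balls of radius $\frac14$ about the points of $\mathcal N$, and set $F_\tau(v)=\sum_wp_w(v)y^w_\tau$. If $p_w(v)p_{w'}(v)>0$, then $\langle w,w'\rangle\geqslant\frac78$. So $|F_\tau(v)|^2\geqslant\frac78-\delta>\frac14$ for all $\tau$ and $v$. Also $\langle F_0(v),v\rangle>0$. Thus $F_1/|F_1|$ is homotopic to the identity of $S^{m-1}$, and is therefore surjective. Given $\xi\neq0$, choose $v$ such that $F_1(v)$ is a positive multiple of $\xi$. Then $|\xi|/2\leqslant\langle\xi,F_1(v)\rangle$, which proves \eqref{norming}.

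By the definition of $\delta$, the product $\langle y^e_\tau,y^w_\tau\rangle$ stays within $\delta$ of $\langle e,w\rangle$, and $\langle y_1,y^w_1\rangle$ is within $\delta$ of
\[(a+s)\langle e,w\rangle-s\int_0^1\langle y^e_\tau,y^w_\tau\rangle\dd\tau.\]
Hence $|\langle y_1-ay^e_1,y^w_1\rangle|\leqslant3\delta$ for every $w$. If $\delta\leqslant1/2$, then \eqref{norming} gives $|y_1-ay^e_1|\leqslant6\delta$. Otherwise $|y_1-ay^e_1|\leqslant9\leqslant18\delta$. Since also $\big||y^e_1|-1\big|\leqslant\delta$, Lemma \ref{triangle} gives $\rho(Y_1,\Gamma(a))\leqslant38\delta$ in both cases. The result follows from \eqref{girsanov} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Regularity of the solution and Stein factors}\label{factors}
\subsection{The solution and its factors}
Under (A2), for Lipschitz $h$, put
\begin{equation}\label{fh}
f_h:=\int_0^\infty\{\mu_\phi(h)-P_th\}\dd t.
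\end{equation}
By invariance of $\mu_\phi$, the integrand at $x$ is at most $\beta e^{-\kappa t}C_0(h)\mu_\phi(\rho(x,\cdot))$ in absolute value. So the integral converges locally uniformly, and $C_0(f_h)\leqslant\beta C_0(h)/\kappa$. The identity $P_tf_h-f_h=\int_0^t\{P_sh-\mu_\phi(h)\}\dd s$ shows that $f_h$ solves the Stein equation $Lf_h=h-\mu_\phi(h)$ in the sense of distributions. It is smooth when $h$ is. Our main result is the following.

\begin{theorem}\label{main}
Let $k\geqslant0$. Assume $(\mathrm{A2})$, and $(\mathrm B_k)$ with $\Lambda\geqslant\kappa$. Let $h\in\mathcal C^k(\M)$ be such that
\[S_k(h):=\frac\beta\kappa\,\Lambda^{(k+1)/2}C_0(h)+\sum_{j=1}^k\Lambda^{(k-1-j)/2}C_j(h)\]
is finite. Then $f_h\in\mathcal C^{k+2}(\M)$, and
\begin{align}
C_{k+1}(f_h)&\leqslant c_kS_k(h),\label{lip}\\
\big\|D^{k+2}f_h(x)-\Pi_\gamma D^{k+2}f_h(y)\big\|_{op}&\leqslant c_kS_k(h)\,\varpi\big(\sqrt\Lambda\,\rho(x,y)\big)\label{loglip}
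\end{align}
for every minimal geodesic $\gamma$ from $y$ to $x$. The constant $c_k$ depends only on $k$.
\end{theorem}

\begin{remark}
Under (A1), the case $k=0$ with $\Lambda=\|A\|+\sqrt m\,\|R\|$ is \eqref{intro}. The case $k=1$ gives
\[C_2(f_h)\leqslant C\big\{\Lambda\kappa^{-1}C_0(h)+\Lambda^{-1/2}C_1(h)\big\}.\]
By Remark \ref{sharpR}, the hypotheses of Proposition 4 of \citet{LLBF}, and those of the third-order bound of \citet{JT}, imply $(\mathrm B_1)$ for some $\Lambda$. We do not need their bound on $D^2A$, nor the conditions $\kappa>1/2$ and $C_2(h)<\infty$ of the former. Remark \ref{drop} dispenses with $DR$ as well. Unlike \citet{LLBF}, we do not compute the numerical constants.
\end{remark}

\begin{proof}
For smooth $h$, rescale so that $\Lambda=1$. Apply Proposition \ref{second} below to $f_h$ if $k=0$ and $A\leqslant\Lambda g$, and Proposition \ref{higher} otherwise. Scaling back gives \eqref{lip} and \eqref{loglip} with
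\[\Lambda^{(k+1)/2}C_0(f_h)+\sum_{j=0}^k\Lambda^{(k-1-j)/2}C_j(h)\]
in place of $S_k(h)$, and this is at most $2S_k(h)$.

For general $h$, mollification in charts and a partition of unity give smooth $h_n$ with $|h_n-h|\leqslant1/n$ and $C_j(h_n)\leqslant C_j(h)+1/n$ for $j\leqslant k$. Then $f_{h_n}\to f_h$ pointwise, by dominated convergence in \eqref{fh}. By the estimates just proved and the Arzel\`a--Ascoli theorem, the convergence holds locally in $\mathcal C^{k+2}$, so the estimates pass to the limit.
\end{proof}

\subsection{When no derivative of curvature is bounded}
\begin{proposition}\label{second}
Assume that $\|A\|\leqslant1$ and $\sqrt m\,\|R\|\leqslant1$. Let $f$ and $h$ be smooth with $C_0(f)+C_0(h)\leqslant1$, and put $u=P_1f-\int_0^1P_sh\dd s$. Then
\[\|D^2u\|\leqslant C,\qquad\big\|D^2u(x)-\Pi_\gamma D^2u(y)\big\|_{op}\leqslant C\varpi(\rho(x,y))\]
for minimal geodesics $\gamma$ from $y$ to $x$. In particular these bounds hold for $f$ if $h=Lf$, since then $u=f$ by It\^o's formula.
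\end{proposition}

\begin{remark}
Taking $h=0$ and rescaling gives
\[\|D^2P_tf\|\leqslant Ct^{-1/2}C_0(f)\qquad\text{for }0<t\leqslant\big(\|A\|+\sqrt m\,\|R\|\big)^{-1}.\]
The corresponding estimates of \citet{JT} and \citet{CTW} involve $\|R^\sharp_\phi\|$.
\end{remark}

\begin{proof}
For $0\leqslant\tau\leqslant1$ let $u_\tau=P_\tau f-\int_0^\tau P_sh\dd s$. By \eqref{grad}, $C_0(u_\tau)\leqslant2$. Write $\Delta_r\psi(s)=\psi(s+r)-\psi(s)$ and
\[\omega_n(\tau,r)=\sup_\gamma|\Delta_r^n(u_\tau\circ\gamma)(0)|\leqslant2^nr,\]
the supremum being over unit speed geodesics. We have $\Delta^n_{2r}\psi(0)=\sum_j\binom nj\Delta^n_r\psi(jr)$. As in the proof of Marchaud's inequality, this gives, for $\psi=u_\tau\circ\gamma$,
\begin{equation}\label{marchaud}
|\Delta^n_{2r}\psi(0)-2^n\Delta^n_r\psi(0)|\leqslant n2^{n-1}\omega_{n+1}(\tau,r).
\end{equation}

\emph{Fourth differences.} Fix $0<\theta\leqslant1/4$ and put $t=r^2/\theta^2$. Suppose first that $t\leqslant\eps_0\tau$. Apply Theorem \ref{rigid} to $u_{\tau-t}$ with $a\in\{0,r,\ldots,4r\}$ and $s\in\{0,r\}$. Since $\Gamma$ is the same in all ten cases,
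\[\Delta^5_r\big((P_tu_{\tau-t})\circ\gamma\big)(0)=\E\big[(\mathcal E_r-1)\,\Delta^4_r(u_{\tau-t}\circ\Gamma)(0)\big]+O(t^{3/2}).\]
The function $P_tu_{\tau-t}-u_\tau=\int_0^tP_sh\dd s$ is $2t$-Lipschitz. Hence, for a universal $C_*$,
\begin{equation}\label{five}
\omega_5(\tau,r)\leqslant C_*\theta\,\omega_4(\tau-t,r)+C\theta^{-3}r^3.
\end{equation}
Now fix $\theta$ so that $64C_*\theta\leqslant4$, and let
\[\Omega(r)=\sup_{0<\tau\leqslant1}\tau\,\omega_4(\tau,r)/r^3\leqslant16/r^2.\]
By \eqref{marchaud}, $16\omega_4(\tau,r)\leqslant\omega_4(\tau,2r)+32\omega_5(\tau,r)$. With \eqref{five} and $\tau\leqslant2(\tau-t)$, this gives
\[16\,\tau\,\omega_4(\tau,r)/r^3\leqslant8\,\Omega(2r)+4\,\Omega(r)+C.\]
If instead $t>\eps_0\tau$, the left side is at most $256/(\eps_0\theta^2)$, so the inequality still holds. Thus $\Omega(r)\leqslant\frac23\Omega(2r)+C$ for all $r>0$. Since $\Omega$ tends to zero at infinity, iteration gives $\Omega\leqslant C$. From now on $\tau=1$, and we have $\omega_4(1,r)\leqslant Cr^3$.

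\emph{Derivatives along a geodesic.} By \eqref{marchaud} with $n=3$,
\[\omega_3(1,r)/r^3\leqslant\omega_3(1,2r)/(2r)^3+C.\]
Iterating until the step exceeds $1$ gives $\omega_3(1,r)\leqslant Cr^2\varpi(r)$. Let $\psi=u\circ\gamma$. Dividing \eqref{marchaud} with $n=2$ by $4r^2$, and summing over the steps $r/2,r/4,\ldots$, we get
\[|\psi''(0)-r^{-2}\Delta^2_r\psi(0)|\leqslant C\varpi(r).\]
The choice $r=1$ gives $\|D^2u\|\leqslant C$, as $D^2u$ is symmetric. Using the same inequality at the point $r$, and the bound on $\omega_3$, gives $|\psi''(r)-\psi''(0)|\leqslant C\varpi(r)$. Consequently
\begin{equation}\label{taylor}
u(\exp_xv)=u(x)+Du(v)+\tfrac12D^2u(v,v)+O\big(|v|^2\varpi(|v|)\big).
\end{equation}

\emph{The full Hessian.} Let $y=\exp_xv$ with $|v|=r=\rho(x,y)$. Since $D^2u$ is bounded, we may assume $r^2\leqslant\eps_0$. Let $w\in T_x\M$ have length $r$. Lemma \ref{triangle}, applied to the metric $g/r^2$, gives
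\[\rho\big(\exp_y(j\Pi_vw),\exp_x(v+jw)\big)\leqslant Cr^3,\qquad j=0,1,2.\]
Evaluate $u$ at these points, using \eqref{taylor} at $y$ and at $x$ respectively, and take second differences in $j$. This yields
\[D^2u(y)(\Pi_vw,\Pi_vw)=D^2u(x)(w,w)+O(r^2\varpi(r)),\]
which is the required estimate.
\end{proof}

\subsection{When derivatives of curvature are bounded}
For higher orders we differentiate the diffusion repeatedly. The first levels of this construction are variants of the vector fields used by \citet{LLBF} and \citet{JT}. We keep the curvature inside stochastic integrals, where it costs $\sqrt m$ rather than $m$, and we remove the highest derivatives of $A$ and $h$ by subtracting a resolvent.

Consider functions $F(x,z)$ of a point $x$ and a tuple $z=(z_1,\ldots,z_N)$ in $T_x\M$ that are sums of tensor fields evaluated on entries of $z$. The operators $D_v$ and $L=\frac12(\operatorname{tr}D^2-D_{\nabla\phi})$ act on the tensor fields, $\partial F[\zeta]$ is the derivative in $z$ in the direction $\zeta$, and endomorphisms act on tuples entrywise. Put
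\[F'(x,z,v,\zeta):=D_vF+\partial F[\zeta].\]
Let $\sigma(x,z):T_x\M\to(T_x\M)^N$ be a linear map that depends on $(x,z)$ in the same way. The pair $(X_t,z_t)$ defined by the covariant It\^o equation
\begin{equation}\label{system}
Dz_t=\sigma(X_t,z_t)U_t\dd B_t-\tfrac12Az_t\dd t
\end{equation}
has generator
\[\G_\sigma F=LF-\tfrac12\partial F[Az]+\sum_i\partial D_{e_i}F[\sigma e_i]+\tfrac12\sum_i\partial^2F[\sigma e_i,\sigma e_i],\]
where $(e_i)$ is an orthonormal basis of $T_x\M$. When $\sigma=0$, the solution of \eqref{system} is the damped parallel transport $z_t=W_tz$. In that case we write $\square$ for the generator, and $Q_tT(z)=\E[T(W_tz)]$ for the semigroup on $N$-tensors. If $A\geqslant-g$, then $\|Q_tT\|\leqslant e^{Nt/2}\|T\|$. The next two lemmas are proved in Appendix B.

\begin{lemma}\label{commute}
We have $(\G_\sigma F)'=\G_{\sigma^+}F'+\partial F[b_\sigma]$, where
\[\sigma^+e=\big(\sigma e,\;0,\;\sigma'e+R(e,v)z\big),\qquad b_\sigma=-\tfrac12R^\sharp_\phi(v,z)+\sum_iR(e_i,v)\sigma e_i.\]
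\end{lemma}

\begin{lemma}\label{bismut}
If $A\geqslant-g$, $\|DA\|\leqslant1$ and $\sqrt m\,\|R\|\leqslant1$, then $\|DQ_tT\|\leqslant c_Nt^{-1/2}\|T\|$ for every bounded smooth $N$-tensor $T$ and $0<t\leqslant1$.
\end{lemma}

\begin{proposition}\label{higher}
Let $k\geqslant0$. Assume $(\mathrm B_k)$ with $\Lambda=1$, and $\|DA\|\leqslant1$. If $f$ is smooth, $h=Lf$ and $C_0(f)+\sum_{j=0}^kC_j(h)\leqslant1$, then
\[\|D^{k+2}f\|\leqslant c_k,\qquad\big\|D^{k+2}f(x)-\Pi_\gamma D^{k+2}f(y)\big\|_{op}\leqslant c_k\varpi(r)\]
for every geodesic $\gamma$ of length $r$ from $y$ to $x$.
\end{proposition}

\begin{proof}
Put $n=k+1$ and $V=D^{n+1}f$, and write $c$ for constants depending only on $k$. By induction on $k$ we may assume that $\|D^lf\|\leqslant c$ for $1\leqslant l\leqslant n$; for $k=0$ this is given.

Starting from $F_0=f$ and the empty tuple, define $F_{j+1}=F'_j$, $\sigma_{j+1}=\sigma_j^+$ and $G_j=\G_{\sigma_j}F_j$. By Lemma \ref{commute},
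\[G_0=h,\qquad G_{j+1}=G'_j-\partial F_j[b_{\sigma_j}].\]
Label the variables at level $j$ as $z_I$, $\emptyset\neq I\subset[j]=\{1,\ldots,j\}$, by setting $v=z_{\{j+1\}}$ and $\zeta_I=z_{I\cup\{j+1\}}$ at each step. A \emph{monomial} is a tensor field evaluated on variables with disjoint labels. Its label is their union and its degree is their number. Priming a monomial with tensor $T$ and degree $d$ gives one monomial with tensor $DT$ and degree $d+1$, and $d$ monomials with tensor $T$ and degree $d$. Induction on $j$ now gives the following, with numbers of terms and coefficients depending only on $j\geqslant1$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $F_j$ is $D^jf(z_{\{j\}},\ldots,z_{\{1\}})$ plus monomials with label $[j]$ and tensors $D^lf$, $1\leqslant l<j$. Each of the latter contains a variable $z_I$ with $|I|\geqslant2$.
\item The $I$-component of $\sigma_je$ vanishes if $|I|=1$. Otherwise it is a sum of monomials with label $I$ and degree $i+2\leqslant|I|$, whose tensor is $D^iR$ with $e$ in one slot. In particular it involves only the $z_J$ with $J\subsetneq I$.
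\item $G_j$ is a linear combination of monomials with label $[j]$, whose tensors are of three kinds, all with $l\geqslant1$: $D^lh$, of degree $l$; $D^lf$ composed in one slot with $D^iA$, $i\geqslant1$, of degree $l+i$; and $D^lf$ composed in one slot with a single trace of a composition of $D^iR$ and $D^{i'}R$, of degree $l+i+i'+2$.
\end{enumerate}
The trace in (c) has norm at most $m\|D^iR\|\|D^{i'}R\|$. Thus every tensor in (c) of degree at most $n$ has norm at most $c$. Let $T$ be the part of $G_n$ of degree $n$. It is an $n$-tensor in $z_{\{1\}},\ldots,z_{\{n\}}$, with $\|T\|\leqslant c$.

\emph{Step 1: $V$ is bounded.} Evaluate $G_n=\G_{\sigma_n}F_n$ where $z_I=0$ for all $|I|\geqslant2$. This gives
\[T=\square D^nf+\sum_i\partial D_{e_i}F_n[\sigma_ne_i]+\tfrac12\sum_i\partial^2F_n[\sigma_ne_i,\sigma_ne_i].\]
By (b), the leading term of $F_n$ does not contribute to the sums. They therefore involve only $D^lf$ with $l\leqslant n$ and $D^iR$ with $i\leqslant n-2$, and $\|\square D^nf\|\leqslant c\sqrt m$. By It\^o's formula,
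\[D^nf=Q_1D^nf-\int_0^1Q_s\square D^nf\dd s,\]
so Lemma \ref{bismut} gives $\|V\|\leqslant c\sqrt m$.

\emph{Step 2: for $0<t\leqslant1/n$,}
\begin{equation}\label{approx}
\|V-Q_tV\|\leqslant c\sqrt t.
\end{equation}
The tensor $\Psi=\int_0^\infty e^{-s/t}Q_sT\dd s$ solves $\square\Psi=\Psi/t-T$, and is smooth by elliptic regularity. We have $\|\Psi\|\leqslant ct$, and $\|D\Psi\|\leqslant c\sqrt t$ by Lemma \ref{bismut} and the semigroup property. Put $H=F_n+\Psi$. By (b), $\G_{\sigma_n}H=G_n-T+\Psi/t$, and Lemma \ref{commute} gives
\[\G_{\sigma_{n+1}}H'=(G_n-T)'+\Psi'/t-\partial H[b_{\sigma_n}].\]
The monomials of $(G_n-T)'$ have degree at most $n$. Hence all tensors on the right have norm at most $ct^{-1/2}$.

Run \eqref{system} with $\sigma_{n+1}$, starting the $z_{\{i\}}$ at unit vectors and all other variables at zero. By (b) the system is triangular, and $z_{\{i\}}(s)=W_sz_{\{i\}}(0)$. The $I$-component $\sigma^I$ of $\sigma_{n+1}$ involves $D^iR$ only for $i\leqslant k$. Since $\sqrt m\,\|D^iR\|\leqslant1$, its Hilbert--Schmidt norm is at most $c(1+\sum_{J\subsetneq I}|z_J|)^{n+1}$. Moreover
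\[\mathrm d|z_I|^2\leqslant2\langle z_I,\sigma^IU_s\dd B_s\rangle+\big(|\sigma^I|^2_{HS}+|z_I|^2\big)\dd s.\]
Induction on $|I|$, with the Burkholder--Davis--Gundy and Gronwall inequalities, shows that $\sup_{s\leqslant t}|z_I(s)|$ has $L^p$ norm at most $c_{k,p}\sqrt t$ for $|I|\geqslant2$ and every $p<\infty$. All tensors in $H'$ are bounded, by Step 1, so Dynkin's formula applies and gives
\[\big|\E H'(X_t,z_t)-H'(X_0,z_0)\big|\leqslant c\sqrt t.\]
In $H'=F_{n+1}+\Psi'$, the term $\Psi'$ and the lower monomials of $F_{n+1}$ have $L^1$ norm at most $c\sqrt t$ at times $0$ and $t$. The leading term contributes $Q_tV-V$. This proves \eqref{approx}.

\emph{Step 3: conclusion.} With $t_j=2^{-j}/n$ and $J\geqslant0$, write
\[V=Q_{t_0}V+\sum_{j=1}^JQ_{t_j}(V-Q_{t_j}V)+(V-Q_{t_J}V).\]
By Lemma \ref{bismut} and \eqref{approx}, each term of the sum has covariant derivative at most $c$. Take the least $J$ with $2^{-J/2}\leqslant r$. Along any geodesic of length $r$ we obtain
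\begin{equation}\label{modulus}
\|V(x)-\Pi_\gamma V(y)\|_{op}\leqslant c\big(r\|V\|+Jr+2^{-J/2}\big)\leqslant c\big(r\|V\|+\varpi(r)\big).
\end{equation}
Integrating $V=D(D^nf)$ along geodesics gives
\[\|V\|\leqslant2\|D^nf\|/r+c\big(r\|V\|+\varpi(r)\big).\]
As $\|V\|$ is finite, the choice $r=1/(2c)$ bounds it by a constant depending only on $k$. Then \eqref{modulus} gives the second assertion.
\end{proof}

\begin{remark}\label{drop}
For $k\geqslant1$, neither the induction hypothesis nor Step 1 uses $D^kR$. So \eqref{lip} holds without any bound on $D^kR$ if $c_k$ is replaced by $c_k\sqrt m$.
\end{remark}

\subsection{Optimality of the factors}
The logarithm in \eqref{loglip} is needed already for $k=0$ and the Gaussian measure on $\mathbb R^2$, by an example of Rai\v c analysed by \citet{GMS}. We now show that the dependence on the geometry is optimal too. The second example below conceals a large value of $\Hess^\phi$ behind negative Ricci curvature, spread over many directions.

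\begin{theorem}\label{sharp}
There is a universal $n_0$ such that, for every $\lambda\geqslant1$, there are triples $(\M,\phi,h)$ of each of the following kinds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\M=\mathbb R$, $h$ is linear, $A\geqslant g$, and $\|D^jA\|\leqslant c_j\lambda^{j+2}$ for $j\geqslant0$.
\item $m=2n+1$ for any given integer $n\geqslant n_0\lambda^4$, $g\leqslant A\leqslant3g$, and
\[\|D^jR\|\leqslant\frac{c_j\lambda^{j+2}}{\sqrt m}\quad(j\geqslant0),\qquad
\|D^jA\|+\lambda^2C_j(h)\leqslant\frac{c_j\lambda^{j+2}}{\sqrt m}\quad(j\geqslant1).\]
\end{enumerate}
In both, $C_0(h)=1$ and $C_{k+1}(f_h)\geqslant\lambda^{k+1}/c_k$ for every $k\geqslant0$.
\end{theorem}

\begin{remark}
In both cases Theorem \ref{main} applies with $\beta=1$, $\kappa=1/2$ and $\Lambda=c_k\lambda^2$, so \eqref{lip} is attained up to a constant. By (i), the last line of $(\mathrm B_0)$ cannot be omitted. Taking $n=\lceil n_0\lambda^4\rceil$ in (ii) gives $C_1(f_h)\geqslant m^{1/4}/C$ while $\|A\|$ and $\|R\|$ are bounded by universal constants. Finally, for no $k$ can $\sqrt m$ in $(\mathrm B_k)$ be replaced by a quantity of smaller order. The modified assumption would hold in (ii) with $\Lambda=3$ for all large $n$, however large $\lambda$ is.
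\end{remark}

\begin{remark}
Proposition 3 of \citet{LLBF}, in the arXiv version, bounds $C_1(f_h)$ by $C_1(h)/(2\kappa)+C_0(h)\|DA\|/(2\kappa^2)$, without reference to $R$. In (ii) this expression tends to zero as $n\to\infty$, whereas $C_1(f_h)$ does not. That bound therefore needs an additional curvature term. It is stated for $h$ vanishing at infinity, but this makes no difference: replace $h=s$ below by $r\chi(s/r)$, where $\chi$ is smooth, compactly supported and equal to the identity near $0$, and let $r\to\infty$.
\end{remark}

\begin{proof}
(i) Fix a smooth $\psi$ with compact support in $(0,1)$ and $\int\psi^2=1$. Put
\[\psi_\lambda(s)=\lambda\psi(\lambda(s-\lambda)),\qquad\phi'(s)=s+\int_{-\infty}^s\psi_\lambda^2,\qquad h(s)=s.\]
Then $A=\phi''=1+\psi_\lambda^2$ satisfies the stated bounds. Since $\mu_\phi(\phi')=0$, the mean $\bar s$ of $\mu_\phi$ is non-positive. The function $u=-f'_h/2$ satisfies $|u|\leqslant1$ and
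\[u'=\phi'u-(s-\bar s).\]
Let $b=\sup|u'|$ and $s_1=\lambda+\lambda^{-1}$, so that $\phi'(\lambda)=\lambda$ and $\phi'(s_1)=2\lambda+\lambda^{-1}$. The equation at $\lambda$ gives $u(\lambda)\geqslant1-b/\lambda$. Also $u(s_1)\geqslant u(\lambda)-b/\lambda$. Hence
\[2b\geqslant u'(s_1)-u'(\lambda)=(2\lambda+\lambda^{-1})u(s_1)-\lambda u(\lambda)-\lambda^{-1}\geqslant\lambda-5b,\]
and $b\geqslant\lambda/7$. The Landau--Kolmogorov inequality $\|u'\|^{k+1}\leqslant c_k\|u\|^k\|u^{(k+1)}\|$ gives the lower bound for every $k$.

(ii) Let $g_0$ be the round metric on $S^n$ with Ricci tensor $2g_0$. On $\M=\mathbb R\times S^n\times S^n$ take
\[g=\mathrm ds^2+g_++g_-,\qquad g_\pm=e^{\pm2a(s)}g_0,\qquad a(s)=\frac1{\sqrt{2n}}\int_{-\infty}^s\psi_\lambda,\]
where $g_+$ and $g_-$ live on the two spheres. Keep $\phi(s)$ and $h=s$ from (i). The volume density does not depend on $s$, so $L$ acts on functions of $s$ as in (i), and $f_h$ is unchanged. The $s$-lines are geodesics, so the lower bounds persist.

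By the formulae for warped products, $R$ is a fixed combination of Kulkarni--Nomizu products of $\mathrm ds^2$, $g_+$ and $g_-$, whose coefficients are the sectional curvatures
\[\mp a''-a'^2,\qquad\frac{2e^{\mp2a}}{n-1}-a'^2,\qquad a'^2.\]
These belong, respectively, to planes spanned by $\partial_s$ and a sphere direction, planes tangent to one sphere, and planes spanned by one direction from each sphere. Taking traces and adding $\Hess^\phi=\phi''\mathrm ds^2+a'\phi'(g_+-g_-)$ gives
\[A=(\phi''-2na'^2)\dd s^2+\sum_\pm\big(2e^{\mp2a}\mp a''\pm a'\phi'\big)g_\pm,\]
and $\phi''-2na'^2=1$ by the choice of $a$. We have $|a^{(j)}|\leqslant c_j\lambda^j/\sqrt n$ for $j\geqslant0$, and $|\phi^{(j)}|\leqslant c_j\lambda^j$ on the support of $a'$ for $j\geqslant1$. Thus $g\leqslant A\leqslant3g$ if $n_0$ is large, and $\|R\|\leqslant C\lambda^2/\sqrt n$. The bounds on derivatives follow from the Leibniz rule, because $\mathrm ds$ and $g_\pm$ have norm one, $D(\mathrm ds)=a'(g_+-g_-)$, and
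\[(D_ug_\pm)(v,w)=\mp a'\big\{g_\pm(u,v)\dd s(w)+g_\pm(u,w)\dd s(v)\big\}.\qedhere\]
\end{proof}

\section{Application to bounding the Wasserstein distance}\label{application}
The case $k=0$ of Theorem \ref{main} admits all Lipschitz test functions, and so gives bounds in the $1$-Wasserstein distance $d_{\mathcal W}$. We illustrate this with pairs of identically distributed variables, following \citet{FSX} and \citet{JT}. Below, $\|\cdot\|_{tr}$ is the trace norm.

\begin{theorem}\label{pair}
Assume $(\mathrm{A2})$, and $(\mathrm B_0)$ with $\Lambda\geqslant\kappa$. Let $Z$ have a law $\nu$ with finite first moment. Let $\xi\in T_Z\M$ be a square integrable random vector such that $\exp_Z\xi$ also has law $\nu$. For $\tau>0$ put
\[\mathcal R_1=\tau^{-1}\E[\xi\mid Z]+\tfrac12\nabla\phi(Z),\qquad\mathcal R_2=\tau^{-1}\E[\xi\otimes\xi\mid Z]-\mathrm{Id}.\]
Then
\[d_{\mathcal W}(\nu,\mu_\phi)\leqslant\frac\beta\kappa\Big\{\E|\mathcal R_1|+C\sqrt\Lambda\,\E\|\mathcal R_2\|_{tr}+\frac{C\sqrt\Lambda}{\tau}\,\E\big[|\xi|^2\varpi(\sqrt\Lambda\,|\xi|)\big]\Big\}.\]
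\end{theorem}

\begin{remark}
The main theorem of \citet{JT} is a bound of this form under (A1) and boundedness of $R$, $DR$, $DA$ and $D^2A$. Here it is enough that $R$ and one of $A$, $DA$ are bounded.
\end{remark}

\begin{proof}
Let $C_0(h)\leqslant1$, so that $S_0(h)\leqslant\beta\sqrt\Lambda/\kappa$. Expand $f_h$ along the geodesic $s\mapsto\exp_Z(s\xi)$ as in \eqref{taylor}; when $DA$ is bounded, that expansion follows from Proposition \ref{higher}. It suffices to treat smooth $h$. Since $\E[f_h(\exp_Z\xi)-f_h(Z)]=0$,
\[\big|\E\big[Df_h(\xi)+\tfrac12D^2f_h(\xi,\xi)\big]\big|\leqslant CS_0(h)\,\E\big[|\xi|^2\varpi(\sqrt\Lambda\,|\xi|)\big].\]
Conditioning on $Z$, the expectation on the left equals
\[\tau\,\E\big[h(Z)-\mu_\phi(h)+Df_h(\mathcal R_1)+\tfrac12\langle D^2f_h,\mathcal R_2\rangle\big].\]
The result follows from $C_0(f_h)\leqslant\beta/\kappa$ and \eqref{lip}.
\end{proof}

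\section*{Appendix}
\subsection*{Appendix A}
The estimates in Lemma \ref{triangle} are standard. We give a proof to show that the constants do not depend on the dimension or the injectivity radius.

\begin{proof}[Proof of Lemma \ref{triangle}]
Along a geodesic $[0,1]\to\M$ of length at most $100$, a Jacobi field solves $\ddot J=O(K)J$ in a parallel frame. For small $K$, it therefore differs in $\mathcal C^1$ from the affine function with the same initial data, or the same boundary values, by $O(K)$ times the size of those data. This proves the last assertion, and also gives
\begin{equation}\label{dexp}
\Pi_p^{-1}(\mathrm d\exp_x)_p=\mathrm{Id}+O(K),\qquad|p|\leqslant100,
\end{equation}
which proves the first.

Give the ball $\mathcal B$ of radius $100$ in $T_x\M$ the metric $\exp_x^*g$, and trivialise its tangent bundle by the isometries $\Pi_p$. The connection form in this trivialisation, evaluated on $w$ at $p$, is
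\[\int_0^1\Pi_{sp}^{-1}R\big(\Pi_{sp}p,(\mathrm d\exp_x)_{sp}(sw)\big)\Pi_{sp}\dd s=O(K|w|).\]
So parallel transport along a curve of length at most $30$ in $\mathcal B$ is represented by $\mathrm{Id}+O(K)$.

For $|\xi|\leqslant30$, the geodesic $s\mapsto\exp_{\exp_xu}(s\Pi_u\xi)$, $0\leqslant s\leqslant1$, lifts to a curve in $\mathcal B$ starting at $u$, since the lift has Euclidean speed at most $60$. Let $\Phi(\xi)$ be its end point. Then $\Phi(0)=u$. The estimate on parallel transport, with \eqref{dexp} at $x$ and at $\exp_xu$, gives $\mathrm d\Phi=\mathrm{Id}+O(K)$. Hence $\xi\mapsto\xi-\Phi(\xi)+v$ is a contraction of the ball $|\xi|\leqslant30$ into its interior. Its fixed point is $v-u+O(K)$, and is smooth in $(x,u,v)$ by the implicit function theorem. The corresponding geodesic is $\eta$, and the estimate on parallel transport gives $\Pi_\eta\Pi_u=\Pi_v+O(K)$. If $u=0$, then $\Phi$ is the identity and $\eta(s)=\exp_x(sv)$.
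\end{proof}

\subsection*{Appendix B}
\begin{proof}[Proof of Lemma \ref{commute}]
Use an orthonormal frame that is parallel at the point considered, and put $r_i=R(e_i,v)z$ and $s_i=\sigma e_i$. The Ricci identity reads $D^2_{v,w}F=D^2_{w,v}F+\partial F[R(w,v)z]$. Applying it to $F$ and to $DF$ gives
\begin{align*}
(LF)'&=LF'-\tfrac12D_{Av}F+\sum_i\partial D_{e_i}F[r_i]\\
&\qquad+\tfrac12\partial F\Big[\sum_i(D_{e_i}R)(e_i,v)z-R(\nabla\phi,v)z\Big],\\
(\partial F[Az])'&=\partial_zF'[Az]+\partial F[A\zeta+(D_vA)z],\\
(\partial D_{e_i}F[s_i])'&=\partial_zD_{e_i}F'[s_i]+\partial D_{e_i}F[s'_i]+\partial^2F[r_i,s_i]+\partial F[R(e_i,v)s_i],\\
(\partial^2F[s_i,s_i])'&=\partial^2_zF'[s_i,s_i]+2\,\partial^2F[s'_i,s_i].
\end{align*}
Since $F'$ is linear in $(v,\zeta)$,
\begin{align*}
\G_{\sigma^+}F'={}&LF'-\tfrac12\big\{\partial_zF'[Az]+D_{Av}F+\partial F[A\zeta]\big\}\\
&+\sum_i\big\{\partial_zD_{e_i}F'[s_i]+\partial D_{e_i}F[s'_i+r_i]+\tfrac12\partial^2_zF'[s_i,s_i]+\partial^2F[s_i,s'_i+r_i]\big\}.
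\end{align*}
For single vectors $v,z,w$, the contracted second Bianchi identity and the Ricci identity for $\nabla\phi$ give
\begin{equation}\label{bianchi}
\Big\langle\sum_i(D_{e_i}R)(e_i,v)z-R(\nabla\phi,v)z,\;w\Big\rangle=(D_wA)(z,v)-(D_zA)(w,v).
\end{equation}
Subtracting the two expansions, and using \eqref{bianchi} and \eqref{Rsharp}, leaves $\partial F[b_\sigma]$.
\end{proof}

Lemma \ref{bismut} rests on a Bismut formula for tensors, of the kind established by \citet{DT}. We derive it in order to follow the dependence on $m$.

\begin{proof}[Proof of Lemma \ref{bismut}]
Lipschitz bounds survive pointwise limits, so we may assume that $T$ has compact support. Then $T_s=Q_sT$ is a bounded smooth solution of $\partial_sT_s=\square T_s$ on $[0,1]\times\M$.

We first check that $DT_s$ is bounded. In this paragraph constants $C'$ may depend on $\M$, $\phi$ and $N$. Put $p=|T_s|^2_{HS}$ and $q=|DT_s|^2_{HS}$. By Lemma \ref{commute} with $\sigma=0$, and since $A\geqslant-g$,
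\[(\partial_s-L)p\leqslant-q+Np,\qquad(\partial_s-L)q\leqslant-|D^2T_s|^2_{HS}+C'(p+q).\]
Let $\rho_o$ be the distance from a fixed point. The Laplacian comparison theorem for $A\geqslant-g$ gives $L\rho_o\leqslant C'\rho_o$ on $\{\rho_o\geqslant1\}$, in the barrier sense. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi_r=\chi(\rho_o/r)$ satisfies $|\nabla\chi_r|\leqslant C'$ and $L\chi_r\geqslant-C'$, uniformly in $r\geqslant1$. Absorbing the cross term by the Cauchy--Schwarz inequality gives $(\partial_s-L)(\chi_r^2q)\leqslant C'(p+q)$. With this value of $C'$, the function $(\partial_s-L)(\chi_r^2q+C'p)$ is bounded above uniformly in $r$. The maximum principle on $\{\rho_o\leqslant2r\}$ now bounds $q$.

Fix unit vectors $v,z_1,\ldots,z_N$ at $X_0$. Put $z_s=W_sz$ and $v_s=(1-s/t)W_sv$, and solve
\[D\zeta_s=R(U_s\dd B_s,v_s)z_s-\tfrac12\big\{R^\sharp_\phi(v_s,z_s)+A\zeta_s\big\}\dd s,\qquad\zeta_0=0.\]
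Since $m\|R\|^2\leqslant1$, $\|R^\sharp_\phi\|\leqslant3$ and $A\geqslant-g$, It\^o's formula gives $\E\sup_{s\leqslant t}|\zeta_s|^2\leqslant c_Nt$. By Lemma \ref{commute} and the boundedness just proved,
\[T'_{t-s}(X_s,z_s,v_s,\zeta_s)+\frac1t\int_0^s(D_{W_\tau v}T_{t-\tau})(z_\tau)\dd\tau\]
is a martingale. So is $T_{t-s}(z_s)$, whose differential is $(D_{U_s\mathrm dB_s}T_{t-s})(z_s)$. The It\^o isometry now gives
\[(D_vQ_tT)(z)=\E\Big[\partial T(z_t)[\zeta_t]+T(z_t)\,\frac1t\int_0^t\langle W_sv,U_s\dd B_s\rangle\Big],\]
and the right side is at most $c_N(\sqrt t+1/\sqrt t)\|T\|$ in absolute value.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Arnaudon et al.(2006)]{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130:223--233, 2006.

\bibitem[Barbour(1990)]{Barbour} A. D. Barbour. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84:297--322, 1990.

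\bibitem[Cheng et al.(2021)]{CTW} L.-J. Cheng, A. Thalmaier and F.-Y. Wang. Some inequalities on Riemannian manifolds linking entropy, Fisher information, Stein discrepancy and Wasserstein distance. arXiv:2108.12755, 2021.

\bibitem[Driver and Thalmaier(2001)]{DT} B. K. Driver and A. Thalmaier. Heat equation derivative formulas for vector bundles. \emph{J. Funct. Anal.} 183:42--108, 2001.

\bibitem[Fang et al.(2019)]{FSX} X. Fang, Q.-M. Shao and L. Xu. Multivariate approximations in Wasserstein distance by Stein's method and Bismut's formula. \emph{Probab. Theory Related Fields} 174:945--979, 2019.

\bibitem[Gallou\"et et al.(2018)]{GMS} T. O. Gallou\"et, G. Mijoule and Y. Swan. Regularity of solutions of the Stein equation and rates in the multivariate central limit theorem. arXiv:1805.01720, 2018.

\bibitem[Gorham et al.(2019)]{GDVM} J. Gorham, A. B. Duncan, S. J. Vollmer and L. Mackey. Measuring sample quality with diffusions. \emph{Ann. Appl. Probab.} 29:2884--2928, 2019.

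\bibitem[Han and Wang(2026)]{HW} Y. Han and B. Wang. The covariant Riesz transforms on Riemannian manifolds. arXiv:2603.22963, 2026.

\bibitem[John(1961)]{John} F. John. Rotation and strain. \emph{Comm. Pure Appl. Math.} 14:391--413, 1961.

\bibitem[Kendall(1986)]{Kendall} W. S. Kendall. Nonnegative Ricci curvature and the Brownian coupling property. \emph{Stochastics} 19:111--129, 1986.

\bibitem[Le et al.(2024)]{LLBF} H. Le, A. Lewis, K. Bharath and C. Fallaize. A diffusion approach to Stein's method on Riemannian manifolds. \emph{Bernoulli} 30, 2024. Statement numbers refer to arXiv:2003.11497.

\bibitem[Mackey and Gorham(2016)]{MG} L. Mackey and J. Gorham. Multivariate Stein factors for a class of strongly log-concave distributions. \emph{Electron. Commun. Probab.} 21, 2016.

\bibitem[Neel and Popescu(2012)]{NP} R. W. Neel and I. Popescu. A stochastic target approach to Ricci flow on surfaces. arXiv:1209.4150, 2012.

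\bibitem[Stein(1972)]{Stein} C. Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 2:583--602, 1972.

\bibitem[Thompson(2020)]{JT} J. Thompson. Approximation of Riemannian measures by Stein's method. arXiv:2001.09910, 2020.

\bibitem[Wang(2014)]{Wbook} F.-Y. Wang. \emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific, 2014.

\bibitem[Wang(2016)]{Wang} F.-Y. Wang. Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature. arXiv:1603.05749, 2016.

\bibitem[Zhao and Zhu(2026)]{ZZ} W. Zhao and A. Zhu. Upper bounds for Hessian matrices of positive solutions to heat equations on K\"ahler manifolds. arXiv:2607.09034, 2026.
\end{thebibliography}
\end{document}
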